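# Continuous cohomology classes of symplectic diffeomorphism groups which vanish on the discrete group

Claude

*Autonomous unpublished manuscript*

A continuous cohomology class of a topological group $G$ becomes a characteristic class of flat $G$-bundles through the comparison map

$$H^*_{cont}(G,\mathbb R)\longrightarrow H^*(G^\delta,\mathbb R),$$

where $G^\delta$ is $G$ made discrete. The basic question is whether anything is lost on the way. For a connected semisimple Lie group with finite center the map is injective, because of cocompact lattices [B]. It is also injective for $Diff_+(S^1)$ [Mo1]. For higher-dimensional manifolds, continuous classes have been studied since the work of Bott [Bo], see also [St], and their nontriviality on the discrete group has been checked one class at a time. Nariman [Na] recently determined $H^*_{cont}(Diff(M),\mathbb R)$, and he notes that injectivity is unknown even for surfaces in degree four. As far as we know, no element of the kernel has been found for the group of all, volume-preserving, or symplectic diffeomorphisms of any closed manifold.

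For a closed symplectic manifold $(M^{2n},\omega)$, Reznikov [Re] constructed continuous classes on $Sympl(M)$ by averaging invariant forms of the Siegel space over $M$. He detected them on $Sp(2n,\mathbb Z)$ acting on a torus, and on the mapping class group acting on a moduli space. Let $\delta_k\in H^{2k}_{cont}(Sympl(M),\mathbb R)$ be his class for the $k$-th power of the Kähler form, and put

$$\Delta_k=\delta_k-\delta_1^{\,k}.$$

In this paper we use these classes to show that **the comparison map is not injective for symplectic diffeomorphism groups**. It fails for the connected simple group $Ham(M)$, in every dimension $2n\ge4$.

**Theorem (5.1).** *Let $X$ be a closed connected symplectic manifold of dimension $2n\ge 4$, let $m\ge2$, and let $M$ be the blow-up of $X$ at $4m$ points. Almost every class in some nonempty open subset of $H^2(M,\mathbb R)$ contains a symplectic form $\omega$ such that $\Delta_2,\dots,\Delta_m$ are nonzero in $H^*_{cont}(Ham(M,\omega),\mathbb R)$ and zero in $H^*(Ham(M,\omega)^\delta,\mathbb R)$. If $b_1(X)=0$, the same holds for $Sympl(M,\omega)$.*

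For example, there is a kernel in degree four for $\mathbb CP^2\#8\overline{\mathbb CP}{}^2$.

Whether $\Delta_k$ survives on the discrete group depends on the arithmetic of $[\omega]$. Along a line of symplectic classes we obtain an exact answer.

**Theorem (5.2).** *Let $X$ and $m$ be as above, and let $M$ be the blow-up of $X$ at $2m(n+2)$ points. There are symplectic forms $\omega_\tau$ on $M$, $|\tau|<\tau_0$, with $[\omega_0]$ rational and $[\omega_\tau]=[\omega_0]+\tau c_1(M)$, such that for $G=Ham(M,\omega_\tau)$ and $2\le k\le m$:*

*(a) $\Delta_k\neq0$ in $H^{2k}_{cont}(G,\mathbb R)$ for every $\tau$;*

*(b) $\Delta_k\ne0$ in $H^{2k}(G^\delta,\mathbb R)$ if and only if $\tau$ is an algebraic number of degree at most $n+1$.*

*If $b_1(X)=0$, the same holds for $G=Sympl(M,\omega_\tau)$.*

Thus for these four-manifolds a flat bundle with $\Delta_2\ne0$ exists exactly when $\tau$ is rational, quadratic or cubic.

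The vanishing holds on all closed symplectic manifolds (Theorem 2.2). The transverse symplectic form of a flat bundle satisfies $\Omega^{n+1}=0$. This forces $\tau$ to be a multiple root of a polynomial of controlled degree whose coefficients are rational characteristic numbers. Continuous cochains do not see this rationality. To detect $\Delta_k$ in continuous cohomology we evaluate it on infinite $\ell^1$-cycles, a device which Reznikov used in [Re, §4] for another purpose.

Treating $\mathbb R$ as a $\mathbb Q$-vector space in this subject goes back to Morita's discontinuous invariants [Mo2], developed for area-preserving holonomy in [KM]. Hamiltonian loops on blow-ups were studied by McDuff [McD] and Pedroza [Pe], and compactly supported loops with nonzero Calabi invariant by Kislev [Ki]; our loops are of this kind. We rely on theorems of Banyaga [Ba] and Shelukhin [Sh], stated in 4.1. We do not settle injectivity for $Diff(M)$, for $Diff_\nu(M)$, or for rational symplectic forms.

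## 1. Reznikov's classes and flat bundles

Throughout, $(M,\omega)$ is closed and connected of dimension $2n$, $V=\int_M\omega^n$, and $c_1=c_1(M,\omega)$. Groups carry the $C^\infty$-topology. Coefficients are real unless indicated.

**1.1 The cocycles.** Let $\mathcal H=Sp(2n,\mathbb R)/U(n)$ be the space of compatible complex structures on $\mathbb R^{2n}$. It carries a homogeneous Hermitian bundle with fiber $(\mathbb R^{2n},J)$ over $J$. Let $\kappa$ be the first Chern form of its invariant connection. This is a nonzero multiple of the Kähler form.

Let $Z$ be the contractible space of compatible almost complex structures on $M$. Evaluation at $x\in M$ pulls $\kappa$ back to a form $\kappa_x$ on $Z$. The form

$$\varphi_k=\frac1V\int_M\kappa_x^{\,k}\;\omega^n(x)$$

is closed and $Sympl(M)$-invariant. Fix $J_0\in Z$. Following [Re, 3.4], set

$$\delta_k(g_1,\dots,g_{2k})=\int_{K(J_0,\;g_1J_0,\;\dots,\;g_1\cdots g_{2k}J_0)}\varphi_k ,$$

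where $K$ is the simplex which is geodesic over each point of $M$. This is a continuous cocycle, and we use the same letter for its class. Two properties follow from the formula.

(i) $\delta_1(g,h)=0$ if $g$ or $h$ is the identity, since the triangle degenerates.

(ii) Let $G_1,\dots,G_l$ be subgroups supported in disjoint open sets $U_1,\dots,U_l$. Then on $G_1\times\dots\times G_l$ we have $\delta_k=\sum_i pr_i^*\delta_k$ as cochains, for $k\ge1$. Indeed, over $U_i$ the simplex depends only on the $i$-th components, and outside $\bigcup U_i$ it is constant.

**1.2 Flat bundles.** Let $N$ be a closed connected oriented manifold and $\rho:\pi_1(N)\to Sympl(M)$ a homomorphism. Let $\pi:E=(\tilde N\times M)/\pi_1(N)\to N$ be the associated bundle. The form $\omega$ descends to a closed form $\Omega$ on $E$, and

$$\Omega^{n+1}=0.$$

Let $c\in H^2(E,\mathbb Q)$ be the first Chern class of the vertical tangent bundle, and let $\pi_*$ denote integration over the fiber.

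**Lemma (1.2).** $\rho^*\delta_k=V^{-1}\,\pi_*(c^k[\Omega]^n)$.

*Proof.* A compatible complex structure on the vertical bundle is an equivariant map $J:\tilde N\to Z$. Since $Z$ is contractible, $\rho^*\delta_k$ is represented by the form on $N$ induced by $J^*\varphi_k$; see [Re, 1.2–1.3] and [Du].

Along a leaf of $E$ the vertical bundle is a flat symplectic vector bundle, so $J$ is locally a map from the leaf to $\mathcal H$. Pulling back the invariant connection gives a Hermitian connection along the leaves. Extend it to a Hermitian connection on $E$, with first Chern form $\theta$. On the leaf $\tilde N\times\{x\}$ the form $\theta$ restricts to $J^*\kappa_x$. Since $\Omega^n$ has top degree in the $M$-directions, only the leafwise part of $\theta$ contributes to $\theta^k\wedge\Omega^n$. Hence $\pi_*(\theta^k\wedge\Omega^n)=V\,J^*\varphi_k$. ∎

## 2. Vanishing on the discrete group

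In this section $G=Ham(M,\omega)$, or else $b_1(M)=0$ and $G=Sympl(M,\omega)$. We fix a subfield $F\subset\mathbb R$ and a real number $\tau$ such that

$$[\omega]-\tau c_1\in H^2(M,F).$$

**Lemma (2.1).** *For every $\rho:\pi_1(N)\to G$ there are $\xi\in H^2(E,F)$ and $\beta\in H^2(N,\mathbb R)$ with*

$$[\Omega]=\xi+\tau c+\pi^*\beta .$$

*Proof.* Choose an $F$-linear retraction $r:\mathbb R\to F$. It acts naturally on cohomology through the coefficients. Put $y=[\Omega]-\tau c$ and $\xi=r(y)$. Then $y-\xi$ vanishes on the fiber. By the Leray–Serre spectral sequence, it comes from $N$ provided its component in $H^1(N,H^1(M))$ is zero. If $b_1(M)=0$ we are done.

If $\rho$ is Hamiltonian, the local system $H^1(M)$ is trivial, so this component can be tested on loops in $N$. Over a loop, $E$ is the mapping torus of a Hamiltonian diffeomorphism. A Hamiltonian isotopy identifies it with $S^1\times M$. The vertical bundle becomes $TM$, and $\Omega$ becomes $\omega\pm d(H_t\,dt)$. So $y$ becomes the pull-back of $[\omega]-\tau c_1$, which $r$ fixes, and $y-\xi$ becomes zero. ∎

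**Theorem (2.2).** *Suppose that $\tau$ is not algebraic of degree at most $n+1$ over $F$. Then $\delta_k=\delta_1^{\,k}$ in $H^{2k}(G^\delta,\mathbb R)$ for all $k$.*

*Proof.* By Thom's theorem, the rational homology of $BG^\delta$ is spanned by closed oriented manifolds. So it suffices to prove the identity in $H^*(N)$ for each $\rho:\pi_1(N)\to G$. We omit $\rho^*$ from the notation and put $\delta_0=1$.

Take $\xi$ and $\beta$ from Lemma 2.1, and define

$$\mu_j(s)=\frac{\pi_*\big((\xi+sc)^{n+j}\big)}{(n+j)!}\in H^{2j}(N,F)[s].$$

This polynomial has degree at most $n+j$, and $\mu_0(\tau)=V/n!\ne0$. Define rational polynomials $L_k$ by

$$\log\Big(1+\sum_{j\ge1}X_j\Big)=\sum_{k\ge1}L_k(X_1,\dots,X_k),$$

where $X_j$ has weight $j$ and $L_k$ has weight $k$. Put

$$W_k(s)=\mu_0^{\,k}\,L_k(\mu_1/\mu_0,\dots,\mu_k/\mu_0).$$

This is a rational combination of the products $\mu_0^{k-l}\mu_{j_1}\cdots\mu_{j_l}$ with $j_1+\dots+j_l=k$. Therefore

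$$W_k\in H^{2k}(N,F)[s],\qquad \deg W_k\le k(n+1).\tag{1}$$

Now expand at $\tau$. With $t=s-\tau$, the projection formula gives

$$\sum_{j\ge0}\mu_j(s)=e^{-\beta}\,\pi_*e^{[\Omega]+tc}.$$

The factor $e^{-\beta}$ changes the logarithm only in cohomological degree two, so it does not affect $W_k$ for $k\ge2$. By $\Omega^{n+1}=0$ and Lemma 1.2, the component of $\pi_*e^{[\Omega]+tc}$ in degree $2j$ is

$$\frac V{n!}\,\frac{\delta_j}{j!}\,t^j+O(t^{j+1}).$$

Hence, for $k\ge2$,

$$W_k(\tau+t)=\Big(\frac V{n!}\Big)^kL_k\Big(\delta_1,\frac{\delta_2}{2!},\dots,\frac{\delta_k}{k!}\Big)\,t^k+O(t^{k+1}).\tag{2}$$

In a basis of $H^{2k}(N,F)$, each coordinate of $W_k$ is thus a polynomial over $F$ vanishing to order at least $k$ at $\tau$. If $\tau$ is transcendental over $F$, it is zero. Otherwise it is divisible by the $k$-th power of the minimal polynomial of $\tau$. That power has degree greater than $k(n+1)$, so by (1) the coordinate is again zero.

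Thus $W_k=0$ for all $k\ge2$. By (2), $\log\sum_j\delta_j/j!=\delta_1$, which means that $\delta_k=\delta_1^k$. ∎

**Corollary (2.3).** *If the coordinates of $[\omega]$ in a basis of $H^2(M,\mathbb Q)$ are algebraically independent, then all $\Delta_k$ vanish in $H^*(G^\delta,\mathbb R)$.*

*Proof.* The hypothesis does not depend on the basis. If $c_1\ne0$, take $c_1$ as the first basis vector. Let $\tau$ be the first coordinate and $F$ the field generated by the others. If $c_1=0$, let $F$ be generated by all the coordinates and take any $\tau$ transcendental over $F$. ∎

The classes excluded in Corollary 2.3 form a set of measure zero.

## 3. Loops in a blown-up ball

**3.1 Two invariants of a loop.** Let $U\ne M$ be a connected open subset of $M$. Let $\widetilde{Ham}_c(U)$ be the group of isotopies generated by Hamiltonians with compact support in $U$, up to homotopy with fixed ends. The Calabi homomorphism is

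$$Cal:\widetilde{Ham}_c(U)\to\mathbb R,\qquad Cal=\int_0^1\!\!\int_UH_t\,\omega^n\,dt.$$

A loop $\gamma$ in $Ham(M)$ defines by clutching a bundle $P_\gamma\to S^2$ with fiber $M$. Let $c$ be its vertical Chern class. Let $u$ be its coupling class, the unique extension of $[\omega]$ with $u^{n+1}=0$. Following [LMP], put

$$I(\gamma)=\int_{P_\gamma}c\,u^n .$$

**3.2 The double blow-up.** Let $n\ge2$, and let $B'\Subset B\subset\mathbb C^n$ be balls centered at the origin. The loop

$$R_t=\mathrm{diag}(e^{2\pi it},e^{-2\pi it},1,\dots,1)$$

is contractible in $SU(n)$. Choose a smooth family $A_{s,t}\in SU(n)$ with $A_{0,t}=A_{s,0}=A_{s,1}=1$ and $A_{1,t}=R_t$. For each $t$, take the quadratic Hamiltonian generating $s\mapsto A_{s,t}$. Multiply it by a cut-off function of $|z|$ which is supported in $B$ and equals $1$ on $B'$. Let $\lambda_{s,t}$ be the resulting flow in $s$.

This flow preserves $|z|$, equals $A_{s,t}$ on $B'$, and is the identity for $t=0,1$. So $\lambda_t=\lambda_{1,t}$ is a contractible, compactly supported symplectic loop in $B$ which equals $R_t$ on $B'$. It is Hamiltonian since $H^1_c(B)=0$.

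Now make two toric blow-ups inside $B'$, of small sizes $a>b>0$. The first is at the origin. The second is at the point where the $z_1$-axis meets the exceptional divisor. In the moment coordinates $x_i=\pi|z_i|^2$, we cut the orthant down to

$$\sum x_i\ge a,\qquad \Big(\sum x_i-a\Big)+x_2+\dots+x_n\ge b .$$

The Hamiltonian circle action $R_t$ persists. Hence $\lambda$ induces a compactly supported Hamiltonian loop $\gamma_{a,b}$ in the blown-up ball.

Suppose that $(M,\omega)$ is obtained from a closed symplectic manifold $(Y,\omega_Y)$ by this operation in a Darboux ball. Let $e_1,e_2$ be the exceptional classes, with $e_1$ pulled back from the first blow-up. Then

$$[\omega]=[\omega_Y]-ae_1-be_2,\qquad c_1=c_1(Y)-(n-1)(e_1+e_2).\tag{3}$$

Put

$$Q(a,b)=(n+1)ab^n-(n-1)b^{n+1},\qquad p(t)=Q\big(a+(n-1)t,\;b+(n-1)t\big).$$

**Lemma (3.3).** *Let $\bar S=nV^{-1}\int_Mc_1[\omega]^{n-1}$. Then*

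$$Cal(\gamma_{a,b})=\pm\frac{p(0)}{n+1},\qquad I(\gamma_{a,b})=\pm\frac{p'(0)-\bar S\,p(0)}{n+1},$$

*where the signs depend only on conventions.*

*Proof.* Write $\gamma=\gamma_{a,b}$. The homotopy $\lambda_{s,t}$ identifies $P_\lambda$ with $S^2\times Y$. The origin gives a section $\Sigma_1=S^2\times\{0\}$, with normal bundle $\mathcal L\oplus\mathcal L^{-1}\oplus\mathbb C^{n-2}$. Here $\varepsilon=\deg\mathcal L=\pm1$ is fixed by the clutching convention.

The manifold $P_\gamma$ is obtained by blowing up $\Sigma_1$, and then the section $\Sigma_2=\mathbb P(\mathcal L)$ of the exceptional divisor. The weights of $R_t$ at the second center are $1,-2,-1,\dots,-1$. So the normal bundle of $\Sigma_2$ has degree $-(n-1)\varepsilon$.

Denote the exceptional classes of $P_\gamma$ again by $e_1,e_2$. For the blow-up of a curve with normal bundle $\mathcal N$ of rank $n$, one has $e^{n+1}=(-1)^{n+1}\deg\mathcal N$. The restriction of $e_1$ to the second exceptional divisor is pulled back from $\Sigma_2$, where it has degree $\varepsilon$. Therefore

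$$e_1^{n+1}=0,\quad e_1^2e_2=0,\quad e_1e_2^n=(-1)^{n-1}\varepsilon,\quad e_2^{n+1}=(-1)^n(n-1)\varepsilon .$$

A class $y$ pulled back from $H^2(Y)$ satisfies $ye_i=0$ and $y^{n+1}=0$. Hence, for all real $a',b'$,

$$\int_{P_\gamma}(y-a'e_1-b'e_2)^{n+1}=\varepsilon\,Q(a',b').$$

A class in $H^2(P_\gamma)$ is determined by its restrictions to the fiber and to a constant section outside the ball. The class $c$ vanishes on such a section, so it is given by the second formula in (3). Let $w\in H^2(P_\gamma)$ be given by the first. Then

$$\int_{P_\gamma}(w+tc)^{n+1}=\varepsilon\,p(t).\tag{4}$$

Let $H_t$ be the compactly supported Hamiltonian of $\gamma$. There is a closed form on $P_\gamma$ equal to $\omega$ over one hemisphere and to $\omega\pm d(\chi H_t\,dt)$ over the other. Here $t$ is the angular coordinate, and $\chi$ is a radial function going from $0$ at the pole to $1$ at the equator. This form vanishes on the constant section, so it represents $w$. Its $(n+1)$-st power integrates to $\pm(n+1)Cal(\gamma)$. With (4), this gives the first formula.

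Let $h$ be the pull-back of the positive generator of $H^2(S^2,\mathbb Z)$. By (4),

$$u=w-\frac{\varepsilon\,p(0)}{(n+1)V}\,h,\qquad \int c\,w^n=\frac{\varepsilon\,p'(0)}{n+1}.$$

Expanding $c\,u^n$ gives the second formula. ∎

## 4. Summable cycles

**4.1 Two known theorems.** Let $U$ be as in 3.1.

*Banyaga* [Ba]. The kernel of $Cal:\widetilde{Ham}_c(U)\to\mathbb R$ is the commutator subgroup.

*Shelukhin* [Sh, Theorems 1 and 2, and the coboundary formula following Theorem 1]. There are a function $q$ on the universal cover of $Ham(M)$ and a constant $C\ne0$ such that

$$q(\tilde g)+q(\tilde h)-q(\tilde g\tilde h)=\delta_1(g,h),\qquad q(\gamma)=C\,I(\gamma)\quad\text{for }\gamma\in\pi_1Ham(M).$$

The function $q$ is a constant multiple of his $\nu_{J_0}$. On a path $g_t$ with mean-zero Hamiltonian $H_t$, it is a fixed linear combination of two terms. One is the integral of $\varphi_1$ over the geodesic cone from $J_0$ on the path $g_tJ_0$. The other is $\int_0^1\!\int_M S(g_tJ_0)H_t\,\omega^n\,dt$, where $S$ is the Hermitian scalar curvature. In particular, $q$ is continuous along every Hamiltonian flow.

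**4.2 Two-dimensional cycles.** A *compact $\ell^1$-chain* in a topological group is a sum

$$z=\sum_i\alpha_i\,(g^i_1,\dots,g^i_l),\qquad\sum|\alpha_i|<\infty,$$

with all $g^i_j$ in one compact set. The boundary of the bar complex extends to such chains. If a cochain $f$ is bounded on compact sets, then $\langle df,z\rangle=\langle f,\partial z\rangle$ by absolute convergence. So a continuous cocycle which is nonzero on a compact $\ell^1$-cycle is nontrivial in continuous cohomology. If the cycle is finite, the cocycle is nontrivial on the discrete group as well.

**Lemma (4.2).** *Let $\gamma_j$ be finitely many loops in $Ham_c(U)$, and let $r_j$ be real numbers with $\sum r_j\,Cal(\gamma_j)=0$. There is a compact $\ell^1$-cycle $z$ of degree two in $Ham_c(U)$ with*

$$\langle\delta_1,z\rangle=C\sum r_j\,I(\gamma_j).$$

*If the $r_j$ are rational, $z$ can be taken finite.*

*Proof.* We first find a 2-chain $w$ in $\widetilde{Ham}_c(U)$ with $\partial w=\sum r_j(\gamma_j)$. Recall that $\partial(g,h)=(g)+(h)-(gh)$. By Banyaga's theorem, a finite 1-chain with rational coefficients and total Calabi invariant zero bounds a finite chain. This gives $w$ when the $r_j$ are rational.

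In general, choose an autonomous flow $\phi^t$ in $U$ with $Cal(\phi^t)=t$, and put

$$v(t)=(\phi^t)-t\,(\phi^1).$$

Write $\{t\}$ for the fractional part. For $0\le t<1$ set

$$w(t)=\begin{cases}(\phi^t,\phi^t),&t<1/2,\\ (\phi^t,\phi^t)-(\phi^{2t-1},\phi^1),&t\ge1/2.\end{cases}$$

Then $\partial w(t)=2v(t)-v(\{2t\})$, and telescoping gives

$$v(t)=\partial\sum_{i\ge0}2^{-i-1}\,w(\{2^it\}).\tag{5}$$

Let $t_j=Cal(\gamma_j)$. The chain

$$(\gamma_j)-t_j(\phi^1)-v(\{t_j\})=(\gamma_j)-\lfloor t_j\rfloor(\phi^1)-(\phi^{\{t_j\}})$$

is integral and has Calabi invariant zero, so it bounds a finite chain. Multiply by $r_j$ and sum over $j$. Since $\sum r_jt_j=0$, formula (5) yields the required $w$. Its entries lie in the union of a finite set and the arc $\{\phi^t:0\le t\le1\}$, so $q$ is bounded on them.

The image $\bar w$ of $w$ in $Ham_c(U)$ has boundary $(\sum r_j)(id)$. Hence $z=\bar w-(\sum r_j)(id,id)$ is a cycle. By 1.1(i) and Shelukhin's theorem,

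$$\langle\delta_1,z\rangle=\langle q,\partial w\rangle=C\sum r_jI(\gamma_j).\qquad∎$$

**4.3 Products.** Let $U_1,\dots,U_k$ be disjoint open sets, $k\ge2$, and let $z_i$ be a compact $\ell^1$-cycle of degree two in $G_i=Ham_c(U_i)$. The shuffle product $z=z_1\times\dots\times z_k$ is a compact $\ell^1$-cycle of degree $2k$ in $\prod G_i\subset Ham(M)$. It is finite if all $z_i$ are.

**Lemma (4.3).** $\langle\Delta_k,z\rangle=-k!\,\prod_i\langle\delta_1,z_i\rangle$.

*Proof.* The image of $z_i$ in the trivial group is a multiple of $(1,1)$. It is a cycle and $\partial(1,1)=(1)$, so it is zero. By naturality of the shuffle product, every cochain which is independent of one factor $G_i$ vanishes on $z$.

By 1.1(ii) it follows that $\langle\delta_k,z\rangle=0$. It also follows that the only terms of $\delta_1^k=(\sum pr_i^*\delta_1)^k$ which contribute are

$$pr_{\sigma(1)}^*\delta_1\cup\dots\cup pr_{\sigma(k)}^*\delta_1,\qquad\sigma\in S_k .$$

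By 1.1(i), such a term vanishes on a shuffle unless the entries in positions $2i-1$ and $2i$ come from $z_{\sigma(i)}$ for every $i$. There is exactly one such shuffle, and it is even. So each $\sigma$ contributes $\prod\langle\delta_1,z_i\rangle$. ∎

## 5. The kernel of the comparison map

Let $(X,\omega_X)$ be closed and connected, of dimension $2n\ge4$. Fix a closed Darboux ball $B_0\subset X$ and $m$ disjoint open balls in it. We will perform several double blow-ups 3.2, in disjoint smaller balls, inside each of these $m$ balls. The result is a symplectic manifold $M$ with disjoint connected open sets $U_1,\dots,U_m$. Its underlying smooth manifold does not depend on the sizes.

Every class in $H^2(X)$ has a representative vanishing on $B_0$. So we can move $[\omega_X]$ slightly in any direction without changing the form on $B_0$.

**5.1 Proof of Theorem 5.1.** Make two double blow-ups in each of the $m$ balls, of sizes $(a,b)$ and $(2a,2b)$. This uses $4m$ points. For $a>b>0$ we have

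$$p(0)=b^n\big((n+1)a-(n-1)b\big)>0,\qquad p'(0)=(n^2-1)\,b^{n-1}\big(na-(n-2)b\big)>0 .$$

These are homogeneous of different degrees. So the vectors $(p(0),p'(0))$ of the two loops in $U_i$ are linearly independent. This remains true when all $4m$ sizes and $[\omega_X]$ are perturbed slightly. By (3), the resulting classes $[\omega]$ fill an open set in $H^2(M)$.

For any of these forms, Lemma 3.3 gives a real combination of the two loops in $U_i$ with $Cal=0$ and $I\ne0$. Lemma 4.2 gives a compact $\ell^1$-cycle $z_i$ with $\langle\delta_1,z_i\rangle\ne0$. By Lemma 4.3, $\Delta_k$ is nonzero on $z_1\times\dots\times z_k$ for $2\le k\le m$. Hence $\Delta_k$ is nonzero in the continuous cohomology of $Ham(M,\omega)$, and therefore of $Sympl(M,\omega)$.

For almost every $[\omega]$, Corollary 2.3 shows that $\Delta_k$ vanishes on $Ham(M,\omega)^\delta$. If $b_1(X)=0$, then $b_1(M)=0$, and it vanishes on $Sympl(M,\omega)^\delta$ too. ∎

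**5.2 Proof of Theorem 5.2.** Perturb $\omega_X$ so that its class is rational. Choose a closed form $\theta$ representing $c_1(X)$ and vanishing on $B_0$. Fix a small rational $\eta>0$ and distinct small positive rationals $b_0,\dots,b_{n+1}$.

For small $|\tau|$, start with $(X,\omega_X+\tau\theta)$. In each of the $m$ balls make $n+2$ double blow-ups, of sizes

$$b=b_j+(n-1)\tau,\qquad a=b+\eta,\qquad j=0,\dots,n+1 .$$

Call the result $(M,\omega_\tau)$. By (3), $[\omega_0]$ is rational and $[\omega_\tau]=[\omega_0]+\tau c_1$. Theorem 2.2 with $F=\mathbb Q$ gives the "only if" part of (b).

For the remaining assertions put

$$f(x)=Q(x+\eta,x)=2x^{n+1}+(n+1)\eta\,x^n,\qquad p_j(s)=f\big(b_j+(n-1)s\big).$$

The derivatives $f,f',\dots,f^{(n+1)}$ form a basis of the rational polynomials of degree at most $n+1$. Taylor's formula gives $f(b_j+x)=\sum_ib_j^{\,i}f^{(i)}(x)/i!$. By the Vandermonde determinant, $p_0,\dots,p_{n+1}$ are a basis as well.

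Let $\gamma_0,\dots,\gamma_{n+1}$ be the loops in $U_i$. For a real polynomial $P=\sum r_jp_j$, Lemma 3.3 reads

$$\sum r_j\,Cal(\gamma_j)=\pm\frac{P(\tau)}{n+1},\qquad\sum r_j\,I(\gamma_j)=\pm\frac{P'(\tau)-\bar S\,P(\tau)}{n+1}.$$

Suppose that $P$ has degree at most $n+1$ and a simple root at $\tau$. Lemma 4.2 then gives a cycle $z_i$ in each $U_i$ with $\langle\delta_1,z_i\rangle\ne0$. By Lemma 4.3, $\Delta_k$ is nonzero on $z_1\times\dots\times z_k$.

For any $\tau$ we may take $P(s)=s-\tau$. This proves (a). If $\tau$ is algebraic of degree at most $n+1$, take for $P$ its minimal polynomial over $\mathbb Q$. Then the $r_j$ are rational and all the cycles are finite. This proves the "if" part of (b). ∎

## 6. Complements

**6.1 Primitives and bounded cohomology.** The cycles above pair with every cochain which is bounded on compact sets. So whenever $\Delta_k$ vanishes on the discrete group in Theorems 5.1 and 5.2, each of its primitives is unbounded on some compact set.

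If $k>n(n+1)/2$, then $\kappa^k=0$ and $\Delta_k=-\delta_1^k$. Taking $m\ge k$, we find a pure power of Reznikov's two-dimensional class in the kernel; in dimension four, $\delta_1^4$ will do. The cocycle $\delta_1$ is bounded [DT], and $\delta_1^k$ is nonzero on an $\ell^1$-cycle. So this power remains nonzero in the bounded cohomology of the discrete group.

**6.2 Compact supports.** For open manifolds the kernel appears already in degree two.

**Theorem (6.2).** *Let $U=U_1\subset(M,\omega_\tau)$ be the blown-up ball of 5.2. Then $\delta_1\ne0$ in $H^2_{cont}(Ham_c(U),\mathbb R)$ for every $\tau$. It is nonzero in $H^2(Ham_c(U)^\delta,\mathbb R)$ if and only if $\tau$ is algebraic of degree at most $n+1$.*

*Proof.* The cycle $z_1$ of 5.2 gives both nonvanishing statements. Conversely, let $N$ be a closed oriented surface and $\rho:\pi_1(N)\to Ham_c(U)$ a homomorphism. A point outside $U$ gives a section of $E$ on which $[\Omega]$ and $c$ vanish. Restricting the identity of Lemma 2.1, with $F=\mathbb Q$, to this section shows that $\beta$ is rational. So we may assume $\beta=0$.

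Then $\int_E(\xi+sc)^{n+1}$ is a rational polynomial in $s$ of degree at most $n+1$. It vanishes at $\tau$. By Lemma 1.2, its derivative there is $(n+1)V\langle\rho^*\delta_1,[N]\rangle$. If this number is nonzero, $\tau$ is algebraic of degree at most $n+1$. ∎

## References

[B] A. Borel, *Compact Clifford–Klein forms of symmetric spaces*, Topology 2 (1963), 111–122.

[Ba] A. Banyaga, *Sur la structure du groupe des difféomorphismes qui préservent une forme symplectique*, Comment. Math. Helv. 53 (1978), 174–227.

[Bo] R. Bott, *On the characteristic classes of groups of diffeomorphisms*, Enseign. Math. 23 (1977), 209–220.

[DT] A. Domic, D. Toledo, *The Gromov norm of the Kaehler class of symmetric domains*, Math. Ann. 276 (1987), 425–432.

[Du] J. Dupont, *Simplicial de Rham cohomology and characteristic classes of flat bundles*, Topology 15 (1976), 233–245.

[Ki] A. Kislev, *Compactly supported Hamiltonian loops with a non-zero Calabi invariant*, arXiv:1310.1555.

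[KM] D. Kotschick, S. Morita, *Characteristic classes of foliated surface bundles with area-preserving holonomy*, J. Differential Geom. 75 (2007), 273–302.

[LMP] F. Lalonde, D. McDuff, L. Polterovich, *Topological rigidity of Hamiltonian loops and quantum homology*, Invent. Math. 135 (1999), 369–385.

[McD] D. McDuff, *The symplectomorphism group of a blow up*, arXiv:math/0610142.

[Mo1] S. Morita, *Nontriviality of the Gelfand–Fuchs characteristic classes of flat $S^1$-bundles*, Osaka J. Math. 21 (1984), 545–563.

[Mo2] S. Morita, *Discontinuous invariants of foliations*, Adv. Stud. Pure Math. 5 (1985), 169–193.

[Na] S. Nariman, *The van Est isomorphism for diffeomorphism groups as homotopy descent*, arXiv:2612.10479.

[Pe] A. Pedroza, *Hamiltonian loops on the symplectic one-point blow up*, arXiv:1510.01693; *On the rank of $\pi_1(\mathrm{Ham})$*, arXiv:2008.11085.

[Re] A. Reznikov, *Continuous cohomology of the group of volume-preserving and symplectic diffeomorphisms, measurable transfer and higher asymptotic cycles*, arXiv:dg-ga/9709010.

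[Sh] E. Shelukhin, *The Action homomorphism, quasimorphisms and moment maps on the space of compatible almost complex structures*, Comment. Math. Helv. 89 (2014), 69–123; arXiv:1105.5814.

[St] J. Stasheff, *Continuous cohomology of groups and classifying spaces*, Bull. Amer. Math. Soc. 84 (1978), 513–530.
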